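\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Projections of Gibbs measures: a short proof]{A short proof of the projection theorem for Gibbs measures on self-conformal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruce and Jin proved that if the rotation skew product of a conformal iterated function system has a dense orbit, then every orthogonal projection of a Gibbs measure on the attractor has the largest possible Hausdorff dimension, whatever the overlaps. We give a short, self-contained proof. It applies Birkhoff's theorem to a single set and replaces local entropy averages by a union bound over scales. The statements for $C^1$ images and distance sets follow from the same argument.
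\end{abstract}

\maketitle

\section{Introduction}
Fix integers $d\ge2$ and $1\le k\le d$, and write $\Pi_{d,k}$ for the family of orthogonal projections of $\mathbb R^d$ of rank $k$. By the theorem of Marstrand \cite{Marstrand} and Mattila \cite{Mattila}, a Borel set $K\subset\mathbb R^d$ satisfies
\[
\dim_H\pi K=\min\{k,\dim_HK\}
\]
for almost all $\pi\in\Pi_{d,k}$. When $K$ is generated by contractions which rotate enough, no projection is exceptional. Peres and Shmerkin \cite{PS} proved this for planar self-similar sets. Hochman and Shmerkin \cite{HS} introduced local entropy averages and used them to treat strongly separated self-similar measures in all dimensions. Falconer and Jin \cite{FJ} removed the separation condition by means of a compact group extension of the shift, and Algom and Shmerkin \cite{AS} simplified their argument and weakened the hypothesis on the rotations. See \cite{Survey} for a recent survey.

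Bruce and Jin \cite{BJ} extended the theorem to Gibbs measures on self-conformal sets. In the corrected version of their paper, they condition on the past in the natural extension, construct limiting conformal coordinates, and sample a suspension flow at an ergodic time. They then lift the projection to a morphism of trees and apply the local entropy averages theorem of \cite{HS}. The exact dimensionality theorem of Feng and Hu \cite{FH} and the projection theorem for measures identify the resulting bound. Projections of self-conformal measures have since been studied through tangent distributions by Py\"or\"al\"a \cite{Pyorala}.

The purpose of this note is to prove the theorem of Bruce and Jin without any of these tools. We keep their hypotheses. Let $\Lambda=\{1,\ldots,m\}$, $m\ge2$, let $G=SO(d,\mathbb R)$, and let $\{f_i\}_{i\in\Lambda}$ be an iterated function system (IFS) of $C^{1+\epsilon}$ maps, $0<\epsilon\le1$, with the following properties.
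\begin{itemize}
\item[(A0)] The $f_i$ are injective self-maps of a bounded convex open set $U\subset\mathbb R^d$, and $f_i'(a)=r_i(a)O_i(a)$ with $r_i(a)>0$ and $O_i(a)\in G$ for all $a\in U$.
\item[(A1)] For some $r^*<1$ we have $r_i(a)\le r^*$ for all $i\in\Lambda$ and $a\in U$.
\end{itemize}
As in \cite{BJ}, the IFS is assumed to have a non-empty compact attractor $K=\bigcup_if_i(K)\subset U$. Let $\sigma$ be the shift on $\Sigma=\Lambda^{\mathbb N}$ and let $\Phi:\Sigma\to K$ be the coding map. Define a skew product on $\Sigma\times G$ by
\[
\sigma_\phi(x,O)=(\sigma x,O\phi(x)),\qquad\text{where }\phi(x)=O_{x_1}(\Phi\sigma x).
\]
The condition on the rotations is
\begin{itemize}
\item[(A2)] some orbit of $\sigma_\phi$ is dense in $\Sigma\times G$.
\end{itemize}
Let $\mu$ be the Gibbs measure of a H\"older potential on $\Sigma$, and let $\nu=\Phi\mu$ be its push-forward to $K$. The dimension of a measure is $\dim_H\nu=\inf\{\dim_HA: A\text{ Borel},\ \nu(A)>0\}$.

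\begin{theorem}[Bruce and Jin]\label{thm:main}
If \textup{(A0)}, \textup{(A1)} and \textup{(A2)} hold, then for every $\pi\in\Pi_{d,k}$,
\[
\dim_H\pi\nu=\min\{k,\dim_H\nu\}.
\]
\end{theorem}

A few more lines give the non-linear version, and with it the corollaries in \cite{BJ}.

\begin{theorem}\label{thm:nonlinear}
Assume \textup{(A0)}--\textup{(A2)}. Let $h:K\to\mathbb R^k$ be Lipschitz and let $c>0$. Suppose that for $\nu$-almost every $a$ there is a linear map $A:\mathbb R^d\to\mathbb R^k$, whose $k$ singular values are at least $c$, such that
\[
h(b)-h(a)=A(b-a)+o(|b-a|)\qquad\text{as }b\to a\text{ in }K.
\]
Then $\dim_Hh\nu=\min\{k,\dim_H\nu\}$. In particular, this holds if $h$ is $C^1$ near $K$ and its derivative has rank $k$ throughout $K$.
\end{theorem}

\begin{corollary}\label{cor:sets}
Assume \textup{(A0)}--\textup{(A2)} and $\dim_H\nu=\dim_HK$. Then $\dim_Hh(K)=\min\{k,\dim_HK\}$ for every $h$ as in Theorem \ref{thm:nonlinear}. If $\dim_HK\ge1$, then $\{|b-a|:b\in K\}$ has Hausdorff dimension $1$ for every $a\in K$.
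\end{corollary}
\begin{proof}
The map $h$ is Lipschitz and $h(K)$ carries $h\nu$, which gives the first claim. If $\dim_H\nu\ge1$, then $\nu$ has no atoms, so $h(b)=|b-a|$ is admissible with $k=c=1$.
\end{proof}

The proof has two steps. Magnify a cylinder containing $x$ to unit size, and consider the mass of the points whose projections lie within $\delta$ of that of $x$. The first step shows that, for $s<\min\{k,\dim_H\nu\}$, this mass is at most $\delta^s$ for most of the cylinders containing a typical $x$ (Proposition \ref{prop:density}). The second step turns this into a Frostman estimate (Lemma \ref{lem:count}). Among the points which project into a given small ball, we fix the set of scales at which the bound holds. Each such scale then costs a factor of about $\delta^s$ in measure, and there are few possible sets of scales.

The general plan of combining a single-scale Marstrand estimate, equidistribution and the mass distribution principle is that of Peres and Shmerkin \cite{PS}, who credit Moreira with the idea of iterating the single-scale estimate. The use of the skew product comes from \cite{FJ,BJ}, the potential estimate is Kaufman's \cite{Kaufman}, and the application to distances goes back to Orponen \cite{Orponen}. Lemma \ref{lem:count} plays the part of the local entropy averages of \cite{HS}. Discarding points which lie in heavy tubes at many scales is also familiar from work on distance sets, such as \cite{KS}. Our contribution is the counting form of this lemma and the direct verification of its hypothesis for non-linear maps.

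Section \ref{sec:prelim} contains only known material, with proofs of the distortion estimates and of the ergodicity of $\sigma_\phi$ included for completeness. The theorems are proved in Section \ref{sec:proj}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic space and self-conformal sets}
For $x\in\Sigma$ we write $x|_n=x_1\cdots x_n$, and $[u]$ denotes the cylinder of sequences beginning with the finite word $u$. Two sequences whose longest common prefix has length $n$ are at distance $2^{-n}$. On $G$ we use the operator norm and the Haar probability measure $\xi$.

For $u=u_1\cdots u_n$ put $f_u=f_{u_1}\circ\cdots\circ f_{u_n}$ and write $f_u'(a)=r_u(a)O_u(a)$ as in (A0). The empty word gives the identity. The coding map is $\Phi x=\lim_nf_{x|_n}(a)$, for any $a\in U$, and it satisfies $\Phi(uz)=f_u(\Phi z)$. Set
\[
\lambda_n(x)=r_{x|_n}(\Phi\sigma^nx),\qquad\phi_n(x)=O_{x|_n}(\Phi\sigma^nx).
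\]
The chain rule gives
\begin{equation}\label{eq:cocycle}
\lambda_{n+\ell}(x)=\lambda_n(x)\lambda_\ell(\sigma^nx),\qquad
\sigma_\phi^n(x,O)=(\sigma^nx,O\phi_n(x)).
\end{equation}
The theorems are trivial if $K$ is a point. We exclude this case and rescale so that $\diam K=1$.

\subsection{Bounded distortion}
The following estimates are standard. We write $\lesssim$ for an inequality up to a constant depending only on the IFS.

\begin{lemma}\label{lem:distortion}
There is $C_1\ge1$ such that for all finite words $u$ and all $a,b\in K$,
\begin{gather}
C_1^{-1}r_u(a)|b-a|\le|f_u(b)-f_u(a)|\le C_1r_u(a)|b-a|,\label{eq:bilip}\\
|f_u(b)-f_u(a)-f_u'(a)(b-a)|\le C_1r_u(a)|b-a|^{1+\epsilon},\label{eq:taylor}\\
\|O_u(b)-O_u(a)\|\le C_1|b-a|^\epsilon.\label{eq:holder}
\end{gather}
\end{lemma}
\begin{proof}
Let $a\ne b$ and put $\rho_u(a,b)=|f_u(b)-f_u(a)|/(r_u(a)|b-a|)$. For a single letter $i$, \eqref{eq:taylor} and \eqref{eq:holder} hold because $f_i'$ is H\"older and invertible on the convex hull of $K$. Hence $|\rho_i(a,b)-1|\lesssim|b-a|^\epsilon$. By injectivity and compactness, $\rho_i$ is also bounded below away from the diagonal, so $|\log\rho_i(a,b)|\lesssim|b-a|^\epsilon$.

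For $u=u_1\cdots u_n$ and $0\le j\le n$, put $w_j=u_{j+1}\cdots u_n$, $a_j=f_{w_j}(a)$ and $b_j=f_{w_j}(b)$. Since $U$ is convex, $|b_j-a_j|\le(r^*)^{n-j}|b-a|$, and so $\sum_j|b_j-a_j|^\epsilon\lesssim|b-a|^\epsilon$. Now \eqref{eq:bilip} and \eqref{eq:holder} follow from
\[
\rho_u(a,b)=\prod_{j=1}^n\rho_{u_j}(a_j,b_j),\qquad O_u(a)=O_{u_1}(a_1)\cdots O_{u_n}(a_n).
\]
Finally, let $v_j=f_{w_j}'(a)^{-1}(b_j-a_j)$. By \eqref{eq:taylor} for the letter $u_j$ and \eqref{eq:bilip} for the word $w_j$,
\[
|v_{j-1}-v_j|\lesssim r_{w_j}(a)^{-1}|b_j-a_j|^{1+\epsilon}\lesssim|b-a|\,|b_j-a_j|^\epsilon.
\]
Summing over $j$ gives $|v_0-v_n|\lesssim|b-a|^{1+\epsilon}$, which is \eqref{eq:taylor}.
\end{proof}

\subsection{Gibbs measures}
The Gibbs measure of a H\"older potential $\varphi$ is the $\sigma$-invariant probability measure $\mu$ for which $\mu([x|_n])$ is comparable to $\exp(\sum_{j<n}\varphi(\sigma^jx)-nP(\varphi))$, uniformly in $x$ and $n$, where $P(\varphi)$ is the pressure \cite{Bowen}. In particular, $\mu$ has full support, and there is $C_0\ge1$ such that
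\begin{equation}\label{eq:qb}
C_0^{-1}\mu([u])\mu(A)\le\mu(\{uz:z\in A\})\le C_0\,\mu([u])\mu(A)
\end{equation}
for all words $u$ and Borel sets $A\subset\Sigma$. For cylinders $A$ this is immediate from the definition, and it extends to Borel sets by a monotone class argument.

\subsection{The compact group extension}
The map $\sigma_\phi$ is continuous and preserves $\mu\times\xi$. The next statement is a case of a theorem of Parry \cite[Corollary 4.5]{Parry}, which is quoted at this point in \cite{BJ}. We prove it by the usual device of showing that invariant functions are continuous.

\begin{proposition}\label{prop:ergodic}
Under \textup{(A2)}, the measure $\mu\times\xi$ is ergodic for $\sigma_\phi$.
\end{proposition}
\begin{proof}
Let $\psi$ be a Lipschitz function on $\Sigma\times G$ and let $F=\limsup_N\frac1N\sum_{n<N}\psi\circ\sigma_\phi^n$. Such $\psi$ are dense in $L^1$, so it suffices to show that $F$ is almost everywhere constant. The function $F$ is bounded and $F\circ\sigma_\phi=F$ everywhere. The functions $F(y,\cdot)$ are uniformly Lipschitz, because right multiplication is an isometry of $G$.

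By martingale convergence there is $x\in\Sigma$ such that
\[
\frac1{\mu([x|_n])}\int_{[x|_n]}|F(y,O)-F(x,O)|\,d\mu(y)\to0
\]
for all $O$ in a countable dense set, and hence for all $O\in G$. Writing $y=(x|_n)z$ and using the invariance of $F$ and \eqref{eq:qb}, we get
\[
\int|F(z,O\,O_{x|_n}(\Phi z))-F(x,O)|\,d\mu(z)\to0.
\]
By \eqref{eq:holder}, a subsequence of the maps $O_{x|_n}$ converges uniformly to a continuous map $R:K\to G$. Thus for each $O$ we have $F(z,OR(\Phi z))=F(x,O)$ for almost every $z$. By Fubini's theorem and the invariance of $\xi$, the function $F$ agrees almost everywhere with the continuous function $(z,O)\mapsto F(x,OR(\Phi z)^{-1})$. The latter is $\sigma_\phi$-invariant almost everywhere, hence everywhere, since $\mu\times\xi$ has full support. By (A2) it is constant.
\end{proof}

\subsection{Dimension}
We use two facts from \cite[Chapters 2 and 10]{Falconer}. The first is the mass distribution principle: if a finite measure gives mass at most $C(\diam B)^\gamma$ to every sufficiently small Borel set $B$, then every set of positive measure has dimension at least $\gamma$. The second is that $\dim_H\nu$ is the essential infimum of the lower local dimension $\liminf_{r\to0}\log\nu(B(a,r))/\log r$. Summing over dyadic annuli, we deduce that for $0<s<\dim_H\nu$,
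\begin{equation}\label{eq:potential}
I_s(a):=\int|b-a|^{-s}\,d\nu(b)<\infty\qquad\text{for $\nu$-almost every }a.
\end{equation}

Put $\beta=\min\{k,\dim_H\nu\}$. Every Lipschitz map $h:K\to\mathbb R^k$ satisfies $\dim_Hh\nu\le\beta$. Indeed, a Borel set $A$ with $\nu(A)>0$ contains a compact set $A'\subset K$ of positive measure, and $h(A')$ has positive $h\nu$-measure and dimension at most $\min\{k,\dim_HA\}$. So only the lower bounds need proof, and we may assume that $\beta>0$.

\section{Dimension of projections}\label{sec:proj}
Fix $\pi\in\Pi_{d,k}$ and identify its range with $\mathbb R^k$. The \emph{upper density} of a set $S$ of non-negative integers is $\limsup_N\#(S\cap[0,N))/N$.

\subsection{Auxiliary estimates}
The piece $f_{x|_n}(K)$, centred at $\Phi x$ and magnified to unit size, is parametrised by
\[
\Delta_n(x,b)=\frac{f_{x|_n}(b)-\Phi x}{\lambda_n(x)},\qquad b\in K.
\]
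Up to a rotation and a small error, it does not depend on the letters of $x|_n$ which come long before the $n$th.

\begin{lemma}\label{lem:zoom}
Let $C_2=C_1^3$. For all $x\in\Sigma$, $b\in K$ and $n,\ell\ge0$,
\begin{gather}
C_2^{-1}|b-\Phi\sigma^nx|\le|\Delta_n(x,b)|\le C_2,\label{eq:size}\\
|\Delta_{n+\ell}(x,b)-\phi_n(x)\Delta_\ell(\sigma^nx,b)|\le C_2(r^*)^{\epsilon\ell}.\label{eq:forget}
\end{gather}
\end{lemma}
\begin{proof}
Put $u=x|_n$, $z=\sigma^nx$ and $a=\Phi z$, so that $\Phi x=f_u(a)$. Then \eqref{eq:bilip} gives \eqref{eq:size}, even with $C_1$ in place of $C_2$. The point $b'=f_{z|_\ell}(b)$ satisfies
\[
b'-a=\lambda_\ell(z)\Delta_\ell(z,b),\qquad f_u(b')-f_u(a)=\lambda_n(x)\lambda_\ell(z)\Delta_{n+\ell}(x,b).
\]
Apply \eqref{eq:taylor} to $a$ and $b'$, and divide by $\lambda_n(x)\lambda_\ell(z)$. This bounds the left side of \eqref{eq:forget} by $C_1\lambda_\ell(z)^\epsilon|\Delta_\ell(z,b)|^{1+\epsilon}\le C_1^3(r^*)^{\epsilon\ell}$.
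\end{proof}

\subsection{Ergodic averages}
For $O\in G$ and $\delta>0$, define
\[
p_n(x,O,\delta)=\nu\{b\in K:|\pi O\Delta_n(x,b)|\le\delta\}.
\]

\begin{proposition}\label{prop:density}
Let $0<s<\beta$ and $\eta>0$. If $\delta>0$ is small enough, then for $\mu$-almost every $x$ and every $O\in G$, the set $\{n:p_n(x,O,\delta)>\delta^s\}$ has upper density less than $\eta$.
\end{proposition}
\begin{proof}
Fix $s'\in(s,\beta)$. Below, $C$ denotes constants independent of $\delta$, $\ell$ and $x$. For $v\ne0$ the vector $Ov/|v|$ is uniformly distributed on the unit sphere, and $\ker\pi$ has codimension $k$. Therefore
\[
\xi\{O:|\pi Ov|\le3\delta\}\le C\min\{1,(\delta/|v|)^k\}\le C(\delta/|v|)^{s'}.
\]
By Fubini's theorem and \eqref{eq:size},
\[
\int p_\ell(x,O,3\delta)\,d\xi(O)\le C\delta^{s'}I_{s'}(\Phi\sigma^\ell x).
\]
Let $E_\ell=\{(x,O):p_\ell(x,O,3\delta)>\delta^s\}$. Markov's inequality and the $\sigma$-invariance of $\mu$ give
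\[
(\mu\times\xi)(E_\ell)\le\int\min\{1,C\delta^{s'-s}I_{s'}(a)\}\,d\nu(a).
\]
The right side does not depend on $\ell$, and tends to $0$ with $\delta$ by \eqref{eq:potential} and dominated convergence. Let $\delta$ be so small that it is less than $\eta$, and then choose $\ell$ with $C_2(r^*)^{\epsilon\ell}\le\delta$.

By Proposition \ref{prop:ergodic} and Birkhoff's theorem, $\mu$-almost every $x$ has the following property: for $\xi$-almost every $O'$, the set $\{n:\sigma_\phi^n(x,O')\in E_\ell\}$ has density less than $\eta$. Fix such an $x$. Given any $O\in G$, choose one of these $O'$ with $\|O-O'\|\le\delta/C_2$. By Lemma \ref{lem:zoom},
\[
|O\Delta_{n+\ell}(x,b)-O'\phi_n(x)\Delta_\ell(\sigma^nx,b)|\le2\delta
\]
for all $n$ and $b$, and so
\[
p_{n+\ell}(x,O,\delta)\le p_\ell(\sigma^nx,O'\phi_n(x),3\delta).
\]
By \eqref{eq:cocycle}, the right side exceeds $\delta^s$ only if $\sigma_\phi^n(x,O')\in E_\ell$.
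\end{proof}

\subsection{The lower bound from good scales}
The next lemma involves no dynamics. For a partition $\mathcal P$, we write $\mathcal P(x)$ for the atom containing $x$.

\begin{lemma}\label{lem:count}
Let $\mathcal P_0,\mathcal P_1,\ldots$ be finite Borel partitions of $\Sigma$, each refining the one before. Let $g:\Sigma\to\mathbb R^k$ be a Borel map with $\diam g(P)\le2^{-t}$ for all $P\in\mathcal P_t$. Fix an integer $q\ge1$ and $\theta,\eta\in(0,1)$. Call $t$ \emph{good} for $x$ if
\begin{equation}\label{eq:good}
\mu\{y\in\mathcal P_t(x):|g(y)-g(x)|\le2^{1-t-q}\}\le\theta\,\mu(\mathcal P_t(x)),
\end{equation}
and \emph{bad} otherwise. If, for $\mu$-almost every $x$, the bad $t$ have upper density less than $\eta$, then
\[
\dim_Hg\mu\ge\gamma:=\frac{(1-\eta)\log_2(1/\theta)-1}{q}.
\]
\end{lemma}
\begin{proof}
We may assume that $\gamma>0$. Fix $N\ge1$ and a Borel set $B\subset\mathbb R^k$ with $\diam B\le2^{-q(N+1)}$. For a set $J\subset\{0,\ldots,qN-1\}$ contained in one residue class modulo $q$, let
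\[
A_J=\{x\in g^{-1}B:\text{every }t\in J\text{ is good for }x\}.
\]
We claim that
\begin{equation}\label{eq:claim}
\mu(A_J)\le\theta^{\#J}.
\end{equation}
Let $V_t$ be the union of the atoms of $\mathcal P_t$ which meet $A_J$. These sets decrease with $t$ and contain $A_J$. Let $t\in J$, let $P\in\mathcal P_t$ be an atom in $V_t$, and pick $x\in P\cap A_J$. Any $y\in P\cap V_{t+q}$ shares an atom of $\mathcal P_{t+q}$ with a point of $g^{-1}B$, so
\[
|g(y)-g(x)|\le2^{-t-q}+\diam B\le2^{1-t-q}.
\]
As $t$ is good for $x$, it follows that $\mu(P\cap V_{t+q})\le\theta\mu(P)$. Summing over $P$ gives $\mu(V_{t+q})\le\theta\mu(V_t)$. The elements of $J$ are at least $q$ apart, so \eqref{eq:claim} follows.

Let $X_N$ be the set of $x$ for which at least $(1-\eta)qN$ of the integers $0\le t<qN$ are good. By the pigeonhole principle, each point of $X_N\cap g^{-1}B$ lies in some $A_J$ with $\#J\ge(1-\eta)N$. There are at most $q2^N$ sets $J$, so
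\[
\mu(X_N\cap g^{-1}B)\le q\,2^N\theta^{(1-\eta)N}=q\,2^{-\gamma qN}.
\]
Put $Y_M=\bigcap_{N\ge M}X_N$. Choosing $N$ according to the size of $B$, we obtain
\[
\mu(Y_M\cap g^{-1}B)\le q\,4^{\gamma q}(\diam B)^\gamma\qquad\text{whenever }\diam B\le2^{-q(M+1)}.
\]
By hypothesis, the sets $Y_M$ increase to a set of full measure. A set of positive $g\mu$-measure therefore has positive $g(\mu|_{Y_M})$-measure for some $M$, and its dimension is at least $\gamma$ by the mass distribution principle.
\end{proof}

\subsection{Projection theorems}
We apply Lemma \ref{lem:count} to the usual partitions into cylinders of comparable size. Let $n_t(x)$ be the least $n\ge0$ with $\diam\Phi([x|_n])\le2^{-t}$, and put $\mathcal P_t(x)=[x|_{n_t(x)}]$. These finite partitions refine one another. By \eqref{eq:bilip}, $\diam\Phi([x|_n])$ is within a factor $2C_1$ of $\lambda_n(x)$. Since $\lambda_{n+1}(x)/\lambda_n(x)$ is bounded below, there is $C_3\ge1$ such that
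\begin{equation}\label{eq:stop}
C_3^{-1}2^{-t}\le\lambda_{n_t(x)}(x)\le C_32^{-t}.
\end{equation}
Fix an integer $L$ with $(r^*)^L\le1/2$ and $2^L>C_3^2$. Then $n_t(x)\le Lt$, and by \eqref{eq:stop} the map $t\mapsto n_t(x)$ is at most $L$-to-one. Consequently,
\begin{equation}\label{eq:reindex}
\text{if $S$ has upper density $<\eta$, then $\{t:n_t(x)\in S\}$ has upper density $<L^2\eta$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g=\pi\circ\Phi$, and fix $0<s<\beta$ and $0<\eta<L^{-2}$. For a large integer $q$, put
\[
\delta=2C_32^{-q},\qquad\theta=C_0\delta^s<1.
\]
Let $n=n_t(x)$. A point of $\mathcal P_t(x)$ has the form $y=(x|_n)z$, and
\[
g(y)-g(x)=\lambda_n(x)\,\pi\Delta_n(x,\Phi z).
\]
By \eqref{eq:stop}, the inequality $|g(y)-g(x)|\le2^{1-t-q}$ forces $|\pi\Delta_n(x,\Phi z)|\le\delta$. By \eqref{eq:qb}, the left side of \eqref{eq:good} is therefore at most $C_0\,p_n(x,\mathrm{Id},\delta)\,\mu(\mathcal P_t(x))$. Thus $t$ can be bad for $x$ only if $p_{n_t(x)}(x,\mathrm{Id},\delta)>\delta^s$.

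For $q$ large, Proposition \ref{prop:density} and \eqref{eq:reindex} show that the bad $t$ have upper density less than $L^2\eta$ for almost every $x$. Lemma \ref{lem:count} gives
\[
\dim_H\pi\nu\ge\frac{(1-L^2\eta)\bigl(sq-\log_2(C_0(2C_3)^s)\bigr)-1}{q}.
\]
Letting $q\to\infty$, then $\eta\to0$ and $s\to\beta$, we obtain $\dim_H\pi\nu\ge\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
After multiplying $h$ and $c$ by a constant, we may assume that $h$ is $1$-Lipschitz. Take $s$ and $\eta$ as above, and now put $g=h\circ\Phi$, $\delta=3C_32^{-q}/c$ and $\theta=C_0\delta^s$.

For almost every $x$ there is a linear map $A$ as in the statement at the point $a=\Phi x$. Choose $O\in G$ carrying $(\ker A)^\perp$ onto the range of $\pi$, so that $|Av|\ge c|\pi Ov|$ for all $v$. If $t$ is large, depending on $x$ and $q$, then with $n=n_t(x)$ every $y=(x|_n)z\in\mathcal P_t(x)$ satisfies
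\[
|g(y)-g(x)|\ge c\lambda_n(x)|\pi O\Delta_n(x,\Phi z)|-2^{-t-q}.
\]
Hence $|g(y)-g(x)|\le2^{1-t-q}$ forces $|\pi O\Delta_n(x,\Phi z)|\le\delta$, and a large $t$ can be bad for $x$ only if $p_{n_t(x)}(x,O,\delta)>\delta^s$. The rotation $O$ depends on $x$, but Proposition \ref{prop:density} holds for all $O$ at once. We conclude by \eqref{eq:reindex} and Lemma \ref{lem:count} as before.
\end{proof}

\begin{remark}
The only properties of $\mu$ used above are shift invariance, full support and \eqref{eq:qb}. The results therefore hold for every fully supported invariant quasi-Bernoulli measure.
\end{remark}

\end{document}
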